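\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\hg}{{\widehat{\mathfrak g}}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
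\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Modules of non-zero level for twisted toroidal EALAs]{The category of modules of non-zero level for twisted toroidal extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eswara Rao, Sharma and Batra described the irreducible integrable modules of non-zero level with finite dimensional weight spaces for a twisted toroidal extended affine Lie algebra of nullity at least three. We remove both irreducibility and integrability. We prove that every module of non-zero level with finite dimensional weight spaces is obtained, by an explicit functor, from modules for Lie algebras of jets along a circle, and that this functor is an equivalence of categories. Using it we determine the blocks of the category of quasi-finite modules and of the category of integrable modules, at every non-zero level and for every twisting. The two block relations agree on integrable modules, except at level one, where the second can be finer.
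\end{abstract}

\maketitle

\section{Introduction}

Extended affine Lie algebras (EALAs) are the analogues in higher nullity of affine Kac--Moody algebras. For an affine algebra, an integrable module of non-zero level with finite dimensional weight spaces is completely reducible \cite{E}, so the irreducible modules determine the whole category. In higher nullity complete reducibility fails, and a list of the irreducible modules is only a first step.

Almost all EALAs are built on multiloop Lie tori \cite{ABFP}. Adding the divergence zero vector fields to the universal central extension of such a Lie torus gives a twisted toroidal EALA $\TT$. Irreducible $\TT$-modules were constructed with vertex operators by Billig \cite{B2} and by Billig and Lau \cite{BL}. Chen, Li and Tan \cite{CLT} studied the classification of irreducible integrable modules in nullity two. In nullity at least three, Eswara Rao, Sharma and Batra \cite{RSB} proved that an irreducible integrable module of non-zero level with finite dimensional weight spaces is the irreducible quotient of a module induced from a tensor module. Level zero was treated in \cite{TB}, and Pal \cite{P} studied irreducible quasi-finite modules for untwisted EALAs. All these results concern irreducible modules. For toroidal Lie algebras without vector fields, Khandai \cite{Kh} studied integrable modules of positive level and finite length by means of spectral characters.

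In this paper we treat all $\TT$-modules of non-zero level with finite dimensional weight spaces, in nullity $n+1\geq 3$. We do not assume irreducibility, finite length or integrability. Their study reduces to certain categories $\OO_c$, $c\in\CC^\times$, and our first result is that $\OO_c$ is equivalent to a category of modules for a Lie algebra of jets along a circle in the torus (Theorem \ref{equiv}). Our second result is the block decomposition of the quasi-finite part and of the integrable part of $\OO_c$ (Theorem \ref{THM}). For instance, in the untwisted case an irreducible integrable module is given by a dominant affine weight $\Lambda$ of level $c$, an irreducible $\fsl_n$-module $W$ and a vector $b\in\CC^{n+1}$. For $c\geq2$ its block is given by $b$ and the class of $\Lambda$ modulo the affine root lattice. For $c=1$ it is given by $b$ and the class of $\Lambda$ modulo $\ZZ\delta$. The description of irreducible modules in \cite{RSB}, and their tensor product form found in \cite{B2,BL}, are recovered on the way.

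The model for our equivalence is the description of indecomposable jet modules by Billig \cite{B1} and by Billig and Talboom \cite{BT}. From them we take the idea of proving that the action is polynomial. There an associative action of Laurent polynomials is part of the data, and the multiplicities are bounded. For the top of an irreducible module such an action is obtained in \cite{RSB} (see also \cite{GL}). In general it exists only modulo nilpotent operators, and this is the main difficulty. Our functor imitates the passage from a conformal module to its module of coefficients \cite{K2}, and we use vacuum spaces in the manner of Lepowsky and Wilson \cite{LW}. The use of tensor products in Section \ref{s6} is suggested by the fusion products of \cite{FL}.

The paper is arranged as follows. In Section \ref{s2} we define $\TT$ and reduce to $\OO_c$. In Section \ref{s3} we prove that the action on any module in $\OO_c$ is polynomial, and in Section \ref{s4} we deduce the equivalence. The jet algebra has a grading which $\TT$ lacks. In Section \ref{s5} we use it to construct indecomposable modules and to find their irreducible subquotients. Section \ref{s6} solves a linkage problem for standard modules of affine algebras. In Section \ref{s7} we determine the blocks and state the final result, Theorem \ref{THM}.

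\section{}\label{s2}

\subsection{}
Fix $n\geq2$. We write $r=(r_0,r')\in\CC\times\CC^n$ and $(u,r)=\sum u_ir_i$, and $\epsilon_0,\dots,\epsilon_n$ is the standard basis. Let $\fg$ be a finite dimensional simple Lie algebra with its normalized form $(\cdot|\cdot)$. Commuting automorphisms $\sigma_0,\dots,\sigma_n$ of finite orders $m_0,\dots,m_n$ define a grading of $\fg$ by $\ZZ^{n+1}/\Gamma$, where $\Gamma=\bigoplus m_i\ZZ$. Let $\fg_r$ be the component of degree $r+\Gamma$, and put $x(r)=x\otimes t^r$ and $LT=\bigoplus_r\fg_r\otimes t^r$.

Of the Lie torus conditions in \cite{RSB} we need only two: $\fg_0$ is simple, and the $r$ with $\fg_r\ne0$ generate $\ZZ^{n+1}$. We allow $\Gamma$ to be any subgroup of finite index, so that the setting is preserved by changes of coordinates in $GL(n+1,\ZZ)$. Let $\fh$ be a Cartan subalgebra of $\fg_0$, and fix $h\in\fh$ with $(h|h)=1$.

For $r\in\Gamma$ and $u\in\CC^{n+1}$ put $K(u,r)=\sum u_it^rK_i$ and $D(u,r)=\sum u_it^rd_i$. Let $Z$ be the span of the $K(u,r)$ modulo the relations $K(r,r)=0$, and let $\mathcal S$ be the span of the $D(u,r)$ with $(u,r)=0$. Fix $\mu\in\CC$. The twisted toroidal EALA is $\TT=LT\oplus Z\oplus\mathcal S$, where $Z$ commutes with $LT\oplus Z$ and
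\begin{align*}
[x(r),y(s)]&=[x,y](r+s)+(x|y)K(r,r+s),\\
[D(u,r),x(s)]&=(u,s)\,x(r+s),\\
[D(u,r),K(v,s)]&=(u,s)K(v,r+s)+(u,v)K(r,r+s),\\
[D(u,r),D(v,s)]&=D\big((u,s)v-(v,r)u,r+s\big)-\mu(u,s)(v,r)K(r,r+s).
\end{align*}
Let $\TT'$ be the span of $LT$, $Z$ and the $D(u,r)\in\mathcal S$ with $r\neq0$. It contains $[\TT,\TT]$. If $f\in U(Z)$, then $(\ad f)^2\TT=0$. Hence in any $\TT$-module
\begin{equation}\label{nil}
\text{the vectors killed by a power of $f$ form a submodule.}
\end{equation}

\begin{dfn}
A \emph{Harish-Chandra module} is a $\TT$-module which is a direct sum of finite dimensional weight spaces for $\fh\oplus\sum\CC K_i\oplus\sum\CC d_i$. It has \emph{non-zero level} if no non-zero vector is killed by all the $K_i$. It is \emph{quasi-finite} if the joint eigenspaces of all the $K_i$ and $d_i$ are finite dimensional. It is \emph{integrable} if $x(r)$ is locally nilpotent whenever $x\in\fg_r$ has non-zero $\fh$-weight.

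For $c\in\CC^\times$, let $\OO_c$ be the category of Harish-Chandra modules $V$ such that
\begin{enumerate}
\item $K_0$ acts as $c$, and $K_1,\dots,K_n$ act as $0$;
\item $V=\bigoplus_{\lambda\in\fh^*,\,r\in\ZZ^{n+1}}V_{\lambda,r}$, where $\fh$ acts on $V_{\lambda,r}$ by $\lambda$ and $d_i$ by $r_i$;
\item for each $\lambda$ we have $V_{\lambda,r}=0$ when $r_0$ is large.
\end{enumerate}
\end{dfn}

\subsection{}
We begin with a fact about Heisenberg algebras of a well known kind (compare \cite{Fu}).

\begin{lmma}\label{heis}
Let $U=\bigoplus_{k\in\ZZ}U_k$ with $\dim U_k<\infty$. Let $p_j,p_j^*$ be operators of degrees $k_j>0$ and $-k_j$, with $[p_i,p_j^*]=\delta_{ij}$ and $[p_i,p_j]=[p_i^*,p_j^*]=0$. Assume that every positive integer is some $k_j$. Then $U$ is a direct sum of graded submodules $U^+$ and $U^-$ with the following properties. On $U^+$ the $p_j$ are locally nilpotent, the $p_j^*$ are injective, and $U_k^+\neq0$ implies $\dim U^+_{k-i}\geq i$ for all $i\geq1$. The same holds on $U^-$, with $p_j$ and $p_j^*$ interchanged and the degrees reversed.
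\end{lmma}

\begin{proof}
Decompose $U$ into the joint generalized eigenspaces $U(\xi)$ of the operators $p_j^*p_j$. The operator $p_j^*$ raises $\xi_j$ by $1$, and is injective on $U(\xi)$ unless $\xi_j=-1$. The operator $p_j$ lowers $\xi_j$ by $1$, and is injective unless $\xi_j=0$.

Let $0\neq v\in U_k(\xi)$. Suppose that $\xi_i\notin\ZZ_{<0}$ and $\xi_j\notin\ZZ_{\geq0}$ for some $i\neq j$. Then the vectors $(p_i^*)^{lk_j}p_j^{lk_i}v\in U_k$, $l\geq0$, are linearly independent, which is impossible. So either all $\xi_j$ lie in $\ZZ_{\geq0}$, or all lie in $\ZZ_{<0}$. The two cases define $U^+$ and $U^-$. In the first case distinct monomials in the $p_j^*$ send $v$ to independent vectors. The assertions follow.
\end{proof}

\begin{ppsn}\label{red}
A Harish-Chandra module of non-zero level is a direct sum of submodules each of which lies in some $\OO_c$, after a change of coordinates and tensoring with a one dimensional module.
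\end{ppsn}

\begin{proof}
After decomposing the module $V$ and tensoring with characters of $\TT/\TT'$, we may assume that the $d_i$ have integer eigenvalues and that $K(u,0)$ acts as a scalar $\kappa(u)$, with $\kappa\neq0$.

Let $r\in\Gamma$ with $\kappa(r)\neq0$, and choose $u,v$ with $(u,r)=0$ and $(u,v)=1$. The $D(u,kr)$ commute, and $[D(u,kr),K(v,lr)]$ acts as $k\kappa(r)\delta_{k+l,0}$. Lemma \ref{heis} gives $V=V^+(r)\oplus V^-(r)$, where $V^\pm(r)$ consists of the vectors killed by a power of $K(v,\pm r)$. These are submodules by \eqref{nil}. Every submodule decomposes in the same way, so the projections attached to different $r$ commute. As weight spaces are finite dimensional, we may decompose $V$ and assume that $V\neq0$ and that $V$ equals $V^+(r)$ or $V^-(r)$ for each $r$.

Call $r\in\Gamma$ \emph{positive} if $\kappa(r)\neq0$ and, for every weight $\nu$ of $V$ and every $k\geq1$,
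\[
\dim V_{\nu-r}\geq\dim V_\nu,\qquad \dim V_{\nu-kr}\geq k.
\]
If $\kappa(r)\neq0$, then $r$ or $-r$ is positive. Fix a weight $\nu$. A relation $r^1+\dots+r^l=0$ between positive elements would give $\dim V_\nu\geq\dim V_{\nu-kr^1}\geq k$ for all $k$. So $0$ is not in the convex hull of the positive elements, and some real linear form $f\neq0$ is non-negative on them. Every $r\in\Gamma$ with $f(r)>0$ and $\kappa(r)\neq0$ is then positive.

Fix $s\in\Gamma$ with $f(s)>0$ and $\kappa(s)\neq0$, and let $k=1+\dim V_{\nu-2s}$. Suppose that $r$ is positive and $kf(r)<f(s)$. Then $s-kr$ or $2s-kr$ is positive, so $k\leq\dim V_{\nu-kr}\leq\dim V_{\nu-2s}$, a contradiction. Hence $\kappa(r)=0$ whenever $|f(r)|<f(s)/k$. If $f(\Gamma)$ were dense, these $r$ would generate $\Gamma$. So $f(\Gamma)$ is cyclic, and $\kappa$ is proportional to $f$.

We may now choose coordinates so that $f(r)=r_0$ and $\kappa(r)=cr_0$. If $V_{\lambda,r+p}\neq0$ with $p\in\Gamma$ and $p_0>ls_0$, then $\dim V_{\lambda,r}\geq\dim V_{\lambda,r+p-ls}\geq l$. Letting $r$ run through representatives of $\ZZ^{n+1}/\Gamma$, we get $V\in\OO_c$.
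\end{proof}

\section{}\label{s3}

In this section $V$ is any module in $\OO_c$. Put
\[
\Gamma'=\{s\in\Gamma\mid s_0=0\},\qquad \Delta=\ZZ^{n+1}/\Gamma',\qquad e_s=K(\epsilon_0,s)\quad(s\in\Gamma').
\]
We write $\bar r=r+\Gamma'$. The spaces $\bigoplus_{r\in\bar r}V_{\lambda,r}$ will be called the \emph{layers} of $V$. Let $B$ be the $\Gamma'$-graded polynomial algebra in the $e_s$, $s\neq0$, and put $e_0=c$ in $B$.

\subsection{}
We first show that $A=\CC[\Gamma']$ acts associatively modulo nilpotent operators.

\begin{ppsn}\label{assoc}
For $r,s\in\Gamma'$ the operator $e_re_s-ce_{r+s}$ is locally nilpotent on $V$.
\end{ppsn}

\begin{proof}
The operator is injective on the quotient of $V$ by the submodule \eqref{nil}. So it is enough to find a non-zero vector in its kernel whenever $V\neq0$. Fix an $\fh$-weight $\lambda$, and let $U$ be the sum of the $V_{\lambda,r}$ with $r_0$ as large as possible.

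\emph{Step 1.} Let $v\in U$ be a weight vector and let $0\neq r\in\Gamma'$. Choose a positive multiple $w$ of $\epsilon_0$ in $\Gamma$. The vectors $h(-w+ir)h(-2w-ir)v$, $i\in\ZZ$, have the same weight. So they satisfy a linear relation with coefficients $\xi_i$, where $\xi_{i_0}\neq0$ for some $i_0$. Apply $h(2w+lr)$ and then $h(w+kr)$ to this relation. The elements $K(r,jr)$ act as zero, and $h(p)v=K(u,p)v=0$ for $p\in\Gamma$ with $p_0>0$. We obtain
\begin{equation}\label{rel}
\sum_i\xi_i\,e_{(k+i)r}\,e_{(l-i)r}\,v=0\qquad(k,l\in\ZZ).
\end{equation}

\emph{Step 2.} Take $v$ to be a common eigenvector for $B_0$. By \eqref{rel} with $l=-k=i_0$, there is $j\neq0$ such that $e_{jr}e_{-jr}$ has a non-zero eigenvalue on $v$. Then $e_{jr}$ is bijective on $Bv$. Using this for $r$ in a basis of $\Gamma'$, we see that a graded submodule of $Bv$ is determined by its components in a fixed finite set of degrees. So there is a minimal non-zero one, and we replace $v$ by a weight vector generating it.

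Let $\fp$ be the annihilator of $v$ in $B$. In $B/\fp$ all non-zero homogeneous elements are invertible and the components are finite dimensional. Hence $B/\fp\cong\CC[\Gamma'']$ for a subgroup $\Gamma''$ of finite index in $\Gamma'$. Moreover, for each $r\ne0$ there is $j\neq0$ with $e_{jr}\notin\fp$.

\emph{Step 3.} Let $D=D(u,s)\in\mathcal S$ with $s\in\Gamma'$ and $u_0=0$. Then $[D,e_r]=(u,r)e_{r+s}$, so $D$ acts on $B$ as a derivation. We claim that it preserves $\fp$. Suppose that $a\in\fp$ is homogeneous and $a'=[a,D]\notin\fp$. Then
\[
a^jD^jv=j!\,(a')^jv\neq0,\qquad a^{j+1}D^jv=0.
\]
For each $j\geq0$ with $js\in\Gamma''$ choose $g_j\in B\setminus\fp$ of degree $-js$. The vectors $g_jD^jv$ have the same weight and are linearly independent, a contradiction.

\emph{Step 4.} If $r,p\in\Gamma'$ are linearly independent, we can take $s=p-r$ and $(u,r)\neq0$ in Step 3. So $e_r\in\fp$ implies $e_p\in\fp$. By Step 2, no $e_r$ lies in $\fp$. Thus $B/\fp=\bigoplus_{r\in\Gamma'}\CC q^r$, and $e_r\equiv\psi(r)q^r$ with $\psi(r)\neq0$.

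The derivation $D$ of $B/\fp$ has the form $q^r\mapsto\theta(r)q^{r+s}$ with $\theta$ additive, and $(u,r)\psi(r+s)=\theta(r)\psi(r)$. For rational $u$ this forces $\theta$ to be a multiple of $(u,\cdot)$. So $\psi(r+s)/\psi(r)$ is constant on the set where $(u,r)\neq0$. Varying $u$, we get $\psi(r+s)=g(s)\psi(r)$ for all $r\notin\QQ s$, with $g(s)$ independent of $r$. Taking $r$ generic shows that $g$ is a character. After rescaling the $q^r$ we have $g=1$, and $\psi$ equals a constant $c'\neq0$ on $\Gamma'\setminus\{0\}$.

Now use \eqref{rel} for the present $v$. For large $k,l$ it gives $\sum\xi_i=0$. For $k=-i_0$ and large $l$ it then gives $\xi_{i_0}(c-c')c'=0$. So $\psi$ is the constant $c$, and $e_re_s-ce_{r+s}$ kills $v$.
\end{proof}

In particular the $e_s$ are invertible on $V$. Fix a basis $\omega_1,\dots,\omega_n$ of $\Gamma'$. Let $A=\bigoplus\CC q^s$ act on $V$ by $q^{\omega_i}=e_{\omega_i}/c$. Every layer is then a free $A$-module of finite rank, on which $e_s-cq^s$ is nilpotent. We use the $q^s$ to identify all the spaces $V_{\lambda,r}$, $r\in\bar r$, with one space $N_{\lambda,\bar r}$.

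Let $Y\in\TT$ have $\fh$-weight $\alpha$ and degree $s$. Since $[Y,Z]\subseteq Z$, the operator $q^{-p}[Y,q^p]$ commutes with $A$ and is additive in $p$. Hence
\begin{equation}\label{first}
Y|_{V_{\lambda,r}}=Y^{(0)}+\sum_{i=1}^nr_iY^{(i)},\qquad Y^{(i)}\in\Hom(N_{\lambda,\bar r},N_{\lambda+\alpha,\bar r+\bar s}),
\end{equation}
where the $Y^{(i)}$ depend only on $Y$ and the layer.

\subsection{}
We now study how the $Y^{(i)}$ depend on $Y$.

\begin{lmma}\label{func}
Let $\beta\in\QQ^n$ and $F=\tau^\beta\CC[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$. Let $\Theta\subseteq F^*$ be a finite dimensional subspace stable under all the vector fields $f(\tau_i)\tau_j\,\partial/\partial\tau_j$ with $i\neq j$ and $f(1)=0$. Then for $\psi\in\Theta$ the function $s\mapsto\psi(\tau^s)$ agrees with a polynomial on $(\beta+\ZZ^n)\setminus\{0\}$.
\end{lmma}

\begin{proof}
For each $i\neq j$ some non-zero $f_{ij}(\tau_i)\tau_j\,\partial/\partial\tau_j$ kills $\Theta$. Put $f_i=\prod_{j\neq i}f_{ij}$. Then
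\begin{equation}\label{rec}
\psi(f_i(\tau_i)\tau^s)=0\quad\text{if $s_j\neq0$ for some $j\neq i$.}
\end{equation}
Choose a box in the open positive orthant whose monomials form a basis of $F/\sum f_i(\tau_i)F$. Let $\psi'$ be the functional on this quotient which agrees with $\psi$ on the box. By \eqref{rec}, $\psi$ and $\psi'$ agree on the orthant. If $s\neq0$ is outside the orthant, there are $i\neq j$ with $s_i\leq0$ and $s_j\neq0$. Using \eqref{rec} along the line $s+\ZZ\epsilon_i$, and induction on the number of non-positive coordinates, we get $\psi(\tau^s)=\psi'(\tau^s)$.

The functional $\psi'$ is a distribution on $(\CC^\times)^n$ with finite support. Suppose that the support contains a point $p$ with $p_i\neq1$. Let $D=(\tau_i-1)\tau_j\,\partial/\partial\tau_j$ with $j\neq i$. Elements of $DF$ have no constant term, so $\psi'\circ D^k=\psi\circ D^k\in\Theta$ for $k\geq1$. But $D$ does not vanish at $p$, so these distributions have strictly increasing orders at $p$. This is impossible. Thus $\psi'$ is supported at $(1,\dots,1)$, which means that $\psi'(\tau^s)$ is a polynomial in $s$.
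\end{proof}

Let $\TT'(\bar s)$ be the sum of the components of $\TT'$ with degrees in $\bar s$. We call a linear map from $\TT'(\bar s)$ to a finite dimensional space \emph{polynomial} if its values on the elements $x(s)$, $K(u,s)$ and $D(u,s)$ of $\TT'(\bar s)$ are given by three polynomials in $s'$, with coefficients linear in $x$ or $u$.

\begin{ppsn}\label{poly}
On each layer, the maps $Y\mapsto Y^{(i)}$ are polynomial on every $\TT'(\bar s)$.
\end{ppsn}

\begin{proof}
Consider families $Y(s)$ of elements of degree $s$, with $s$ running through a coset of $\Gamma'$. Call a family polynomial if, on each layer, the $Y(s)^{(i)}$ are polynomial in $s'$. Call it polynomial off $p$ if this holds for $s\neq p$. Linear combinations with polynomial coefficients preserve these properties. By \eqref{first}, so does the bracket with a fixed homogeneous element, the exceptional point being translated. A family which is polynomial off each of two distinct points is polynomial.

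\emph{Step 1.} We show that the families $x(s)$, and $D(\epsilon_0,s)$ with $s\in\Gamma'$, are polynomial off the point with $s'=0$, if there is one. We may take $x$ to be an $\fh$-weight vector. Let $F$ be the span of the family. It maps a given layer $U$ to a layer $U'$.

Let $\fM\subset B$ be the ideal generated by the $e_s-c$, and let $\mathfrak m$ be the augmentation ideal of $A$. For each $j$ we have $\mathfrak m^jU\subseteq\fM^jU$, so $U/\fM^jU$ is finite dimensional, and likewise for $U'$. The $e_s-c$ are commuting nilpotent operators on $U'/\mathfrak mU'$, so we can fix $j$ with $\fM^jU'\subseteq\mathfrak mU'$. Since $[F,Z]\subseteq Z$, we have $F\fM^{j+1}U\subseteq\fM^jU'$. Hence the functionals
\[
Y\mapsto\langle\xi,Yv\rangle,\qquad v\in U,\quad \xi\in(U'/\fM^jU')^*,
\]
span a finite dimensional space $\Theta\subseteq F^*$. By \eqref{first} and the choice of $j$, it contains the matrix entries of the $Y^{(i)}$.

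Let $D=\sum_{p\in\Gamma'}D(u^p,p)\in\mathcal S$, with $u^p_0=0$ and $\sum u^p=0$. Then $[D,e_s]=\sum(u^p,s)(e_{s+p}-c)\in\fM$. So $D$ preserves $\fM^jU'$, and $\Theta$ is stable under $D$. In the variables $\tau_i=t^{\omega_i}$ these $D$ include the vector fields of Lemma \ref{func}, and they act on $F$ as in that lemma. The claim follows.

\emph{Step 2.} Let $r\in\Gamma$ with $r'\neq0$. The family $K(r,s)=[h(r),h(s-r)]$ is polynomial off the point with $s'=r'$. Replacing $r$ by $2r$ shows that it is polynomial. By linearity every $K(u,s)$ is polynomial. Next,
\[
[x,y](s)=[x(r),y(s-r)]-(x|y)K(r,s).
\]
Using two values of $r$ in one coset, and $\fg=[\fg,\fg]$, we see that every family $x(s)$ is polynomial. From now on we compute modulo polynomial families in $Z$.

\emph{Step 3.} For $s\in\Gamma$ with $s_0\neq0$ and $v\in\CC^n$, let $D_v(s)$ be the unique $D(u,s)\in\mathcal S$ with $u'=v$. For any $p\in\bar s$ we have $[D(\epsilon_0,s-p),D_v(p)]\equiv s_0D_v(s)$. So $D_v(s)$ is polynomial off every $p$, hence polynomial.

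\emph{Step 4.} Let $s$ run through $\Gamma'$, and fix $p\in\Gamma$ with $p_0\neq0$. Then
\[
[D_u(p),D_v(s-p)]\equiv D\big((u,s')v-(v,s')u,\,s\big)+w(s)D(\epsilon_0,s),
\]
where $w$ is a polynomial with $w(0)=0$. The last term is therefore polynomial by Step 1. So the families $D(s_i\epsilon_j-s_j\epsilon_i,s)$, $1\leq i,j\leq n$, are polynomial.

Let $P_{ij}(s)$ be the value on this family of one fixed matrix entry of one of the maps $Y\mapsto Y^{(l)}$. Then
\[
P_{ij}=-P_{ji},\qquad P_{ij}(0)=0,\qquad s_iP_{jk}+s_jP_{ki}+s_kP_{ij}=0.
\]
Exactness of the Koszul complex gives polynomials $Q_i$ with $P_{ij}=s_iQ_j-s_jQ_i$. (For $n=2$ this uses $P_{12}(0)=0$.) So for $s\neq0$ and $u_0=0$ the entry takes the value $\sum u_iQ_i(s)$ on $D(u,s)$. With Step 1 this completes the proof.
\end{proof}

\section{}\label{s4}

\subsection{}
We now define the jet algebra. Let $\gamma$ be the generator of $\Gamma/\Gamma'\subseteq\Delta$ with $m:=\gamma_0>0$, and put $z=t^\gamma\in\CC[\Delta]$. On $\CC[\Delta][y_1,\dots,y_n]$ define derivations by $\partial_0(t^{\bar r}f(y))=r_0t^{\bar r}f(y)$ and $\partial_i=\partial/\partial y_i$ for $i\geq1$. Put $df=\sum_{i=0}^n\partial_i(f)K_i$ and $R=\CC[z^{\pm1}][y]$. Let $\PP=\LL\oplus\cZ\oplus\VV$, where
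\begin{gather*}
\LL=\bigoplus_{\bar r\in\Delta}\fg_r\otimes t^{\bar r}\CC[y],\qquad \cZ=\Big(\bigoplus_{i=0}^nRK_i\Big)\Big/dR,\\
\VV=\Big\{\sum_{i=0}^nf_i\partial_i\ \Big|\ f_i\in R,\ \sum\partial_if_i=0\Big\}.
\end{gather*}
The brackets are those of $\TT$, written in terms of functions. Thus $\cZ$ commutes with $\LL\oplus\cZ$, and $[x\otimes f,x'\otimes g]=[x,x']\otimes fg+(x|x')g\,df$. Vector fields act on $\LL$ and $\cZ$ by Lie derivative. The bracket of $\sum f_i\partial_i$ and $\sum g_j\partial_j$ is the usual one minus $\mu\sum_{i,j}\partial_i(g_j)\,d(\partial_jf_i)$. Note that $K_i=dy_i=0$ in $\cZ$ for $i\geq1$.

The algebra $\PP=\bigoplus\PP(\bar r)$ is $\Delta$-graded. We call $r_0$ the \emph{height} and indicate it by a superscript. There is a second grading, by \emph{order}, which we indicate by a subscript: for $i\geq1$ the symbols $y_i$ and $K_i$ have order $1$, and $\partial_i$ has order $-1$. We have $\PP=\bigoplus_{j\geq-1}\PP_j$. Let $\widehat\PP=\bigoplus_{\bar r}\prod_j\PP(\bar r)_j$, with the product topology on each summand.

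Let $\fa$ be an abelian Lie algebra with basis $a_0,\dots,a_n$. The substitution
\[
t^r\mapsto t^{\bar r}e^{(r',y)},\qquad d_i\mapsto\partial_i,\qquad K_i\mapsto K_i
\]
defines a homomorphism $\iota:\TT'\to\widehat\PP$. We extend it to $\iota:\TT\to\widehat\PP\oplus\fa$ by $\iota(d_i)=\partial_i+a_i$, and we write $d_i$ for $\iota(d_i)$.

\begin{lmma}\label{dense}
Composition with $\iota$ is a bijection from the continuous functionals on $\widehat\PP(\bar s)$ to the polynomial functionals on $\TT'(\bar s)$. In particular $\iota(\TT')$ is dense in $\widehat\PP$.
\end{lmma}

\begin{proof}
A continuous functional on $\CC[[y]]$ has the form $f\mapsto(P(\partial_1,\dots,\partial_n)f)(0)$ for a polynomial $P$, and its value on $e^{(s',y)}$ is $P(s')$. This settles $\LL$. A continuous functional on one-forms, or on all vector fields, is likewise given by polynomials $P_0,\dots,P_n$. On one-forms, it kills the exact forms if and only if $\sum s_iP_i=0$. This settles $\cZ$.

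For $\VV$ only injectivity remains. A continuous functional on divergence zero fields extends to all vector fields. If it vanishes on $\iota(\TT')$, then $s_iP_j=s_jP_i$ for all $i,j$. As $s_1$ and $s_2$ are coprime, $P_i=s_iP$ for one polynomial $P$. So the functional factors through the divergence.
\end{proof}

\begin{dfn}
Let $\JJ_c$ be the category of $\Delta$-graded $(\PP\oplus\fa)$-modules $M=\bigoplus M_{\lambda,\bar r}$, with $\fh$ acting on $M_{\lambda,\bar r}$ by $\lambda$, which satisfy the following conditions. Morphisms preserve degrees.
\begin{enumerate}
\item[(J1)] $K_0$ acts as $c$, and $d_0$ acts on $M_{\lambda,\bar r}$ as $r_0$. For each $\lambda$ we have $M_{\lambda,\bar r}=0$ when $r_0$ is large.
\item[(J2)] For $v\in M$ and $\bar s\in\Delta$ we have $\PP(\bar s)_jv=0$ when $j$ is large.
\item[(J3)] The operators $y_iK_0$ are locally nilpotent, and their joint kernel $N(M)$ has finite dimensional components $N(M)_{\lambda,\bar r}$.
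\end{enumerate}
\end{dfn}

By (J2), $\widehat\PP$ acts on $M$, and hence so does $\TT$. Define
\[
\Phi(M)=\bigoplus_{\lambda\in\fh^*,\ r\in\ZZ^{n+1}}M_{\lambda,\bar r}\Big/\sum_{i=1}^n(d_i-r_i)M_{\lambda,\bar r}.
\]
An element $Y\in\TT$ of degree $s$ satisfies $Y(d_i-r_i)=(d_i-r_i-s_i)Y$. So it maps the summands indexed by $r$ to those indexed by $r+s$, and $\Phi(M)$ is a $\TT$-module.

\begin{thm}\label{equiv}
The functor $\Phi$ is an equivalence of categories $\JJ_c\to\OO_c$.
\end{thm}

\begin{proof}
Let $M\in\JJ_c$. We have $[d_i,y_jK_0]=c\delta_{ij}$ on $M$ for $i,j\geq1$. By (J3) it follows that
\begin{equation}\label{free}
M=\CC[d_1,\dots,d_n]\otimes N(M).
\end{equation}
So $\Phi(M)_{\lambda,r}\cong N(M)_{\lambda,\bar r}$, and $\Phi(M)\in\OO_c$.

For $V\in\OO_c$ consider the $\TT$-module $\overline V=\bigoplus_{\lambda,\bar r}\prod_{r\in\bar r}V_{\lambda,r}$. Let $\Psi(V)$ be the submodule of vectors killed by a power of each $e_{\omega_i}-c$. This is a functor of $V$. With the identifications of Section \ref{s3}, $\Psi(V)_{\lambda,\bar r}$ is the space of polynomial functions $f:\bar r\to N_{\lambda,\bar r}$.

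For such an $f$, the map $Y\mapsto Yf$ on $\TT'(\bar s)$ has finite dimensional image and is polynomial, by \eqref{first} and Proposition \ref{poly}. By Lemma \ref{dense} it has a unique continuous extension to $\widehat\PP(\bar s)$. By density this defines an action of $\widehat\PP$ satisfying (J2). The operators $a_i=d_i-\partial_i$ commute with $\TT'$, hence with $\widehat\PP$, and hence with each other. Condition (J1) is clear.

Next, $(e_sf)(r)=P(s)f(r-s)$, where $P(s)$ is polynomial in $s$ and the $P(s)-c$ are commuting nilpotent matrices. Comparing the terms linear in $s$ gives
\[
(y_iK_0)f=-c\,\partial f/\partial r_i+P_if
\]
with $P_i$ nilpotent. So $y_iK_0$ is locally nilpotent, and a function killed by all the $y_iK_0$ is determined by one of its values. This proves (J3). Thus $\Psi(V)\in\JJ_c$, and evaluation at the points $r$ gives a natural isomorphism $\Phi\Psi(V)\cong V$.

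Finally let $M\in\JJ_c$. Use \eqref{free} to identify the components of $\overline{\Phi(M)}$ with spaces of functions $\bar r\to N(M)_{\lambda,\bar r}$. The natural $\TT$-map $M\to\overline{\Phi(M)}$ is then injective, and its image consists of the polynomial functions. The element $e_s$ preserves $N(M)_{\lambda,\bar r}$. If $P(s)$ is its restriction, then again $(e_sf)(r)=P(s)f(r-s)$.

By (J2), $P(s)$ is polynomial in $s$. By Proposition \ref{assoc}, the joint eigenvalues of the $P(s)/c$ are characters of $\Gamma'$. A polynomial character is trivial, so
\begin{equation}\label{unip}
e_s-c\ \text{ is nilpotent on }\ N(M)_{\lambda,\bar r}.
\end{equation}
Hence a function is killed by a power of $e_s-c$ if and only if it is killed by a power of the difference operator $f\mapsto f(\cdot-s)-f$. So the image of $M$ is $\Psi\Phi(M)$. By density, the $\TT$-isomorphism $M\to\Psi\Phi(M)$ is an isomorphism in $\JJ_c$.
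\end{proof}

We call $M$ quasi-finite or integrable when $\Phi(M)$ is so. From now on, unless stated otherwise, modules are $\Delta$-graded and ``simple'' means graded-simple.

\section{}\label{s5}

\subsection{}
The space $\LL_0$ is the loop algebra of $\fg$ for an automorphism of order $m$. By \cite[Chapter 8]{K}, $\hg=\LL_0\oplus\CC K_0$ is the derived algebra of an affine Kac--Moody algebra. Its canonical central element is $mK_0$, and its Chevalley generators $x_i^+$ may be taken homogeneous of non-negative height. We choose its Cartan subalgebra to contain $\fh$, and we put
\[
\ell=mc .
\]
A \emph{standard module} is an irreducible integrable highest weight module $L(\Lambda)$. It is graded by height, but not necessarily by $\Delta$. We have
\[
\PP_0=\hg\oplus\big(\fsl_n\otimes\CC[z^{\pm1}]\big)\oplus\bigoplus_{k\in\ZZ}\CC L_k,\qquad L_k=z^k\Big(-\frac{\partial_0}{m}+\frac kn\sum_iy_i\partial_i\Big),
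\]
where $\fsl_n$ consists of the traceless linear vector fields in $y$.

The space $\fH=\PP_{-1}\oplus\CC K_0\oplus\cZ_1$ is a Heisenberg algebra, with $[z^k\partial_i,z^ly_jK_0]=\delta_{ij}\delta_{k+l,0}K_0$. It is normalized by $\PP_0$ and commutes with $\hg$. Let $\fH^+$ be spanned by the $z^k\partial_i$ with $k>0$ and the $z^ky_iK_0$ with $k\geq0$, where $1\le i\le n$. Let $\fH^-$ be spanned by the remaining $z^k\partial_i$ and $z^ky_iK_0$, and let $\FF=S(\fH^-)$ be the Fock module.

Suppose that $M$ satisfies (J1) and that the $y_iK_0$ are locally nilpotent on it. By \cite[Lemma 9.13]{K},
\[
M=\FF\otimes\Omega,\qquad \Omega=\Omega(M)=\{v\in M\mid\fH^+v=0\}.
\]
The functor $\Omega$ is exact and faithful. Also $N(M)=\FF'\otimes\Omega$, where $\FF'$ is a polynomial algebra with $2n$ generators in each degree $-k\gamma$, $k\geq1$. It follows that the heights of a quasi-finite module are bounded above. We call the component of greatest height the \emph{top}.

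Let $\pi:M\to\Omega$ be the projection with kernel $\fH^-M$. For $Y\in\PP_0$ let $\theta(Y)$ be the normally ordered quadratic expression in $\fH^\pm$ which has the same brackets with $\fH$ as $Y$. This is the usual projective action of $\PP_0$ on $\FF$, and $\theta(\hg)=0$. The operator $Y-\theta(Y)$ commutes with $\fH$, so it equals $1\otimes(\pi Y|_\Omega)$. Hence the operators $\pi Y|_\Omega$ make $\Omega$ a module for a fixed central extension $\fA$ of $\PP_0\oplus\fa$, in which the new central element acts as $1$. This is an affine-Virasoro algebra. Passing from $M$ to $\Omega$ changes only the central terms of $\widehat{\fsl}_n$ and of the Virasoro algebra.

\begin{lmma}\label{key}
Suppose in addition that $M$ is graded by order, so that $\Omega=\bigoplus\Omega_j$. If $\Omega'$ is an $\fA$-submodule of $\Omega_j$, then $\FF\otimes(\Omega'+\Omega_{>j})$ is a submodule of $M$.
\end{lmma}

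\begin{proof}
Put $\Omega''=\Omega'+\Omega_{>j}$. We have $\pi(Y\Omega'')\subseteq\Omega''$ for all $Y\in\PP$. This is clear when $Y$ has order at least $0$. If $Y$ has order $-1$, it lies in $\fH^++\fH^-$, and so $\pi(Y\Omega)=0$.

A vector $w$ lies in $\FF\otimes\Omega''$ if and only if $\pi(U(\fH^+)w)\subseteq\Omega''$. For $v\in\Omega''$ and $p_i\in\fH^+$ we have $p_1\cdots p_kYv=[p_1,[\dots[p_k,Y]\dots]]v$. Hence $\PP\Omega''\subseteq\FF\otimes\Omega''$. The lemma follows because $\PP\,U(\fH^-)\subseteq U(\fH^-)\PP$.
\end{proof}

\begin{lmma}\label{int}
For $0\neq M\in\JJ_c$ the following are equivalent.
\begin{enumerate}
\item $\Phi(M)$ is integrable.
\item $M$ is a direct sum of standard $\hg$-modules.
\item $c>0$, the $\fh$-weights of $M$ lie in the weight lattice of $\fg_0$, and for some constant $C_0$
\begin{equation}\label{par}
(\lambda|\lambda)+2cr_0\leq C_0\quad\text{whenever }M_{\lambda,\bar r}\neq0.
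\end{equation}
\end{enumerate}
In this case $\ell$ is a positive integer and $M$ is quasi-finite.
\end{lmma}

\begin{proof}
The same pairs $(\lambda,r_0)$ occur in $M$ and in $\Phi(M)$. Let $w\in\Gamma$ be a positive multiple of $\epsilon_0$. The $\fg_0(kw)$, $K_0$ and $d_0$ span an untwisted affine algebra. It acts integrably on $\Phi(M)$ in case (1) and on $M$ in case (2). So the $\lambda$ are integral and $c$ is rational.

If $c<0$, then for a root $\alpha$ of $\fg_0$ and all large $k$, the weight $(\lambda,r_0)$ is negative on the coroot of $\alpha+kw$. Then $(\lambda+\alpha,r_0+kw_0)$ occurs, contrary to (J1). So $c>0$. The affine Weyl group preserves $(\lambda|\lambda)+2cr_0$ and has finitely many orbits on the $\lambda$. Now (J1) gives (3).

Assume (3). Then $M$ is quasi-finite. Every element of $\TT$ or $\hg$ with a fixed height and a non-zero $\fh$-weight acts locally nilpotently, by \eqref{par}. This gives (1). Let $\beta$ be a real root of $\hg$ vanishing on $\fh$. In an irreducible finite root system the roots outside a proper subspace span the whole space. So there is a real root $\beta'$, non-zero on $\fh$, with $(\beta|\beta')\neq0$. Then $s_{\beta'}\beta$ is non-zero on $\fh$. Conjugating by a lift of $s_{\beta'}$, we see that the root vectors of $\beta$ are locally nilpotent too. Complete reducibility \cite[Theorem 10.7]{K}, applied to $N(M)$, gives (2).
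\end{proof}

\subsection{}
Let $\mathcal E_c$ be the set of isomorphism classes of finite dimensional simple $\hg^0$-modules $E$ on which $K_0$ acts as $c$. Such an $E$ lies in a single height $k$, and is semisimple as an ungraded module. Let $X(E)$ be the simple $\hg$-module with top $E$. We call $E$ \emph{dominant} if its highest weights are dominant integral for $\hg$, that is, if $X(E)$ is a sum of standard modules. We write $E[\bar s]$ for $E$ with all degrees raised by $\bar s$.

We have $\PP^0_0=\hg^0\oplus\fsl_n\oplus\CC\partial_0$. Let $W$ be a finite dimensional irreducible $\fsl_n$-module and let $b\in\CC^{n+1}$. Put $\fb=\PP^{>0}\oplus\PP^0_{\geq0}\oplus\fa$. Make $E\otimes W$ a $\fb$-module by letting $a_i$ act as $b_i$, $\partial_0$ as $k-b_0$, and $\PP^{>0}\oplus\PP^0_{>0}$ as zero. Define
\[
\bM=\bM(E,W,b)=U(\PP\oplus\fa)\otimes_{U(\fb)}(E\otimes W).
\]
This module is graded by order, with $E\otimes W$ in order $0$. It satisfies (J1), and the $y_iK_0$ are locally nilpotent on it. Its top is $\CC[\partial_1,\dots,\partial_n]\otimes E\otimes W$. A submodule meeting the top meets $E\otimes W$, as one sees by applying the $y_iK_0$. So $\bM$ has a unique maximal submodule, namely the largest one missing the top, and this is graded by order. Let $\bL(E,W,b)$ be the simple quotient.

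Let $\bQ\neq0$ be a quotient of $\bM$ by a submodule graded by order, and let $\Omega=\Omega(\bQ)$. Since $\bQ$ is generated by $\Omega_0$, Lemma \ref{key} gives $\Omega=\Omega_{\geq0}$. The space $\Omega\cong\bQ/\fH^-\bQ$ is spanned by the image of $U(\PP^{<0}_{\geq0})(E\otimes W)$. So each $\Omega_j$ is finite dimensional in each height. In each height of
\[
\bQ_{(j)}=\bQ/(\FF\otimes\Omega_{>j}),\qquad j\geq0,
\]
the orders are bounded above, which gives (J2). Therefore \emph{$\bQ_{(j)}$ is an indecomposable quasi-finite object of $\JJ_c$, with simple quotient $\bL(E,W,b)$.}

\begin{ppsn}\label{simple}
The $\bL(E,W,b)$ are pairwise non-isomorphic, and they are all the simple quasi-finite objects of $\JJ_c$. The vacuum space of $\bL(E,W,b)$ is the simple $\fA$-module with top $E\otimes W$. The module $\bL(E,W,b)$ is integrable if and only if $E$ is dominant. In that case it is, as a $\hg$-module, a direct sum of copies of the $X(E[-k\gamma])$, $k\geq0$.
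\end{ppsn}

\begin{proof}
Take $\bQ=\bL(E,W,b)$. By Lemma \ref{key}, $\bQ=\bQ_{(0)}$ and $\Omega=\Omega_0$ is a simple $\fA$-module. Its top is $E\otimes W$, which determines $E$, $W$ and $b$.

If $\bQ$ is integrable, then $E$ is dominant by Lemma \ref{int}. Conversely let $E$ be dominant. The Sugawara operators act on $X(E)$, the $k$-th one having degree $k\gamma$. Let $\mathcal R$ be the irreducible highest weight module with top $W$ for the semidirect product of the Virasoro algebra and $\widehat{\fsl}_n$. We choose its central charges and conformal weight so that $X(E)\otimes\mathcal R$ is an $\fA$-module with top $E\otimes W$. This module is generated by its top, and every non-zero submodule meets the top. Hence $\Omega\cong X(E)\otimes\mathcal R$, which proves the last two assertions.

Now let $M$ be simple and quasi-finite, with top $M^k$. The space $\cZ^0_{>0}$ is spanned by the $fK_0$ with $f(0)=0$ and the $g\,df=[h\otimes f,h\otimes g]$, where $f,g\in\CC[y]$. On the finite dimensional space $N(M)^k$ the former are nilpotent by \eqref{unip}. The latter are nilpotent because they are commutators which commute with both factors. So the joint kernel of $\cZ^0_{>0}$ in $M^k$ is non-zero. It lies in $N(M)^k$, and it is stable under $\fb$ because $\cZ^0_{>0}$ is an ideal of $\PP^0_{\geq0}$.

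Let $E'$ be a simple $\fb$-submodule of this kernel. By (J2), the image $\mathfrak r$ of $\PP^0_{>0}$ in $\operatorname{End}E'$ is a nilpotent ideal of the image of $\fb$. The $\fsl_n$-module $\PP^0_{>0}/\cZ^0_{>0}$ has no invariants, so $\mathfrak r=[\fsl_n,\mathfrak r]$. Hence $\mathfrak r$ consists of nilpotent operators, and by Engel's theorem $\mathfrak r=0$. Thus $E'=E\otimes W$ for some $(E,W,b)$, and $M$ is a quotient of $\bM(E,W,b)$.
\end{proof}

Put $V(E,W,b)=\Phi(\bL(E,W,b))$. For dominant $E$, its component of degree $r$ is $(\FF'\otimes X(E)\otimes\mathcal R)_{\bar r}$. This is the form of the modules constructed in \cite{B2,BL}.

Let $\fu$ be the subalgebra $\fH^-\oplus\PP^{<0}_0$.

\begin{lmma}\label{link}
Let $\bQ$ be as above. Every simple $\fA$-subquotient of $\Omega_j$ is the vacuum space of a simple subquotient of $\bQ_{(j)}$. If $E'\otimes W'$ is a quotient of the $\PP^0_0$-module $(\bQ/\fu\bQ)_j$, then $\bL(E',W',b)$ is a subquotient of $\bQ_{(j)}$.
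\end{lmma}

\begin{proof}
The first assertion follows from Lemma \ref{key}. The map $\pi$ identifies $(\bQ/\fu\bQ)_j$ with $\Omega_j/\fA^{<0}\Omega_j$. Let $E'$ have height $k$. Divide $\Omega_j$ by the submodule generated by its components of height greater than $k$. In height $k$ this submodule lies in $\fA^{<0}\Omega_j$. So $E'\otimes W'$ is a quotient of the top of the resulting module. Hence the simple $\fA$-module with top $E'\otimes W'$ is a subquotient of $\Omega_j$, and Proposition \ref{simple} applies.
\end{proof}

\section{}\label{s6}

\subsection{}
We now introduce the invariant which will separate the blocks. Let $G^0$ be the simply connected complex Lie group with Lie algebra $\hg^0$, and put
\[
G=G^0\rtimes\Hom(\Delta,\CC^\times).
\]
The second factor acts through the grading. The group $G$ acts on $\PP$, and compatibly on every quasi-finite module and every $X(E)$. Let $C$ be the kernel of its action on $\hg$. If $(g,\chi)\in C$, then $\chi(\gamma)=1$, because $G^0$ commutes with multiplication by $z$ on $\LL_0$. It follows that $C$ acts trivially on $\PP$. Also $C$ centralizes the identity component of $G$, which has finite index.

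Each $E\in\mathcal E_c$ is an irreducible $G$-module. By Clifford's theorem it is semisimple over $C$, and its irreducible constituents form one $G$-orbit.

\begin{dfn}
This orbit is the \emph{type} of $E$. Thus $E$ and $E'$ have the same type if and only if $\Hom_C(E,E')\neq0$.
\end{dfn}

For dominant $E,E'\in\mathcal E_c$, write $X(E)\to X(E')$ if there is a non-zero degree preserving $\hg$-map $\LL_0\otimes X(E)\to X(E')$. Here $\LL_0=\hg/\CC K_0$ carries the adjoint action. Let $\sim$ be the equivalence relation generated by $\to$.

\begin{ppsn}\label{one}
If $\ell=1$, the relation $X\to X'$ never holds.
\end{ppsn}

\begin{proof}
Let $\hg$ have type $X_N^{(k)}$ in the tables of \cite{K}, and let $\beta$ be a long simple root. Then $k\delta-\beta$ is a root, and $(\beta|\beta)=2k$ for the normalized form. So the coroots of $\beta$ and $k\delta-\beta$ add up to the canonical central element. The root vectors for these two roots and their negatives therefore generate an algebra $\mathfrak s$ of type $A_1^{(1)}$, over which $X$ and $X'$ are sums of standard modules of level one.

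Let $\mathfrak l$ be the loop algebra of $\fsl_2$, and let $\mathfrak n$ be the subalgebra of $\mathfrak s$ generated by its negative Chevalley generators $f_0,f_1$. For $\{i,j\}=\{0,1\}$, the space of $\mathfrak n$-coinvariants of $\mathfrak l\otimes L(\Lambda_i)$ is
\[
\mathfrak l\big/\big((\ad f_i)^2\mathfrak l+(\ad f_j)\mathfrak l\big)=0.
\]
So $\mathfrak l\otimes L(\Lambda_i)$ has no standard quotient. Hence, for a map $\phi:\LL_0\otimes X\to X'$, the graded ideal $\{x\mid\phi(x\otimes X)=0\}$ of $\LL_0$ contains the image of $\mathfrak s$. This ideal is then all of $\LL_0$.
\end{proof}

\subsection{}
Let $\mathfrak t$ be the Cartan subalgebra of $\hg\oplus\CC d_0$. Let $\alpha_i$, $h_i$, $Q$ and $\mathcal W$ be the simple roots, simple coroots, root lattice and Weyl group. All weights are taken integral on $d_0$. Call a node $i$ \emph{special} if the fundamental weight $\Lambda_i$ has level one. The tables in \cite[Chapter 4]{K} show the following.
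\begin{enumerate}
\item[(T1)] Every node can be reached from a special node by a sequence of steps from $j$ to $k$ with $\alpha_j(h_k)=-1$.
\item[(T2)] Every non-trivial diagram automorphism moves a special node.
\end{enumerate}
If $\alpha_j(h_k)=-1$, then $\alpha_k=s_k\alpha_j-\alpha_j$. So by (T1) the roots $w\alpha_i$, with $w\in\mathcal W$ and $i$ special, generate $Q$.

We also use the PRV theorem of Kumar and Mathieu (see \cite{Li} for symmetrizable Kac--Moody algebras). It says that if $\nu,\nu'$ are dominant integral, $w,w'\in\mathcal W$, and $w\nu+w'\nu'$ is dominant, then $L(w\nu+w'\nu')$ occurs in $L(\nu)\otimes L(\nu')$.

For dominant weights write $\Lambda\to\Lambda'$ if there is a non-zero height preserving $\hg$-map $\LL_0\otimes L(\Lambda)\to L(\Lambda')$.

\begin{lmma}\label{path}
If $\Lambda,\Lambda'$ are dominant of level $\ell\geq2$ and $\Lambda-\Lambda'\in Q$, then there is a path $\Lambda\to\dots\to\Lambda'$.
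\end{lmma}

\begin{proof}
Let $i$ be special and let $\eta$ be dominant of level $\ell-1$. On $L(\Lambda_i)\otimes L(\eta)$ put
\begin{equation}\label{prim}
\phi(x)=x\otimes1-\frac1\ell(x\otimes1+1\otimes x),\qquad x\in\hg.
\end{equation}
Then $\phi(K_0)=0$, and $\phi$ is equivariant for the diagonal action of $\hg$. The diagonal action and $\phi$ generate the irreducible action of $\hg\oplus\hg$. So there is a path from any component of the tensor product to any other.

For an integral weight $\xi$ of positive level let $[\xi]$ be its dominant conjugate. Let $\xi$ have level $\ell$, let $w\in\mathcal W$, and put $\eta=\xi-w\Lambda_i$. Then $\xi-w\alpha_i=ws_i\Lambda_i+\eta$. By the PRV theorem, both $[\xi]$ and $[\xi-w\alpha_i]$ occur in $L(\Lambda_i)\otimes L([\eta])$. As the $w\alpha_i$ generate $Q$, the lemma follows.
\end{proof}

\begin{ppsn}\label{two}
If $\ell\geq2$ and the dominant $E,E'$ have the same type, then $X(E)\sim X(E')$.
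\end{ppsn}

\begin{proof}
Put $X=X(E)$, $X'=X(E')$ and $T=\exp\mathfrak t\subseteq G$. Every element of $G$, multiplied by a suitable element of $G^0$, preserves the chosen Borel and Cartan subalgebras of $\hg^0$, and hence permutes the simple roots of $\hg$. This defines a homomorphism from $G$ onto a group $O$ of diagram automorphisms. It is trivial on $G^0$, so $O$ is abelian. Its kernel is $G^0TC$, since $T$ induces every rescaling of the $x_i^+$. Tensoring a module with a character $\chi$ of $O$ amounts to a shift of the grading.

\emph{Step 1.} We show that $X'\sim X\otimes\chi$ for some $\chi$. As a module for $\hg\oplus\CC d_0$ and $C$, $X$ is a sum of modules $L(\Lambda)\otimes\rho$, with $\rho$ an irreducible $C$-module. By assumption $X$ contains some $L(\Lambda)\otimes\rho$ and $X'$ contains some $L(\Lambda')\otimes\rho$. The weights $\Lambda$ and $\Lambda'$ define the same character of $C\cap T$, the joint kernel of the roots. So $\Lambda-\Lambda'\in Q$.

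Suppose that $\Lambda\to\Lambda''$. Choose a height preserving map $\LL_0\otimes X\to L(\Lambda'')$ which is non-zero on $\LL_0\otimes L(\Lambda)\otimes\rho$. It lifts to a degree preserving map into the $\Delta$-graded module $\bigoplus_{\bar r}L(\Lambda'')^{r_0}$, which is a sum of simple integrable modules. The lift commutes with $C$, so its image contains $L(\Lambda'')\otimes\rho$. Projecting to a summand gives $X\to X_1$, where $X_1$ contains $L(\Lambda'')\otimes\rho$.

By Lemma \ref{path} we may therefore assume that $\Lambda=\Lambda'$. The space of height preserving $\hg$-maps from $X$ to $X'$ commuting with $C$ is then non-zero, and $G$ acts on it through $O$. An eigenvector gives $X'\cong X\otimes\chi$.

\emph{Step 2.} The characters $\chi$ with $X\otimes\chi\sim X$ form a group $\Xi$, which depends only on the class of $X$. It remains to find, for each $1\neq o\in O$, some $\chi\in\Xi$ with $\chi(o)\neq1$.

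By (T2), $o$ moves a special node $i$. The weight $\Lambda_i+[\Lambda-\Lambda_i]$ lies in $\Lambda+Q$. So by Step 1 we may assume that $X$ contains $L(\Lambda)$ with $\Lambda=\Lambda_i+\eta$ and $\eta$ dominant. Let $O_\Lambda$ be the stabilizer of $\Lambda$, and let $G_\Lambda$ be its preimage in $G$. Then $X$ is induced, from $G_\Lambda$ to $G$, from its isotypic component $X_\Lambda=L(\Lambda)\otimes U$. If $o\notin O_\Lambda$, take $\chi$ trivial on $O_\Lambda$ with $\chi(o)\neq1$. Then $X\otimes\chi\cong X$.

Suppose that $o\in O_\Lambda$. The group $G_\Lambda$ acts projectively on $L(\Lambda)$. So it acts linearly, through $O_\Lambda$, on the space $H$ of height preserving $\hg$-maps $\LL_0\otimes L(\Lambda)\to L(\Lambda)$. Evaluation on the highest weight line is an equivariant map $H\to(\mathfrak t\cap\hg)^*$. Compress \eqref{prim} to the component $L(\Lambda)$ of $L(\Lambda_i)\otimes L(\eta)$. This gives an element of $H$ with image $\Lambda_i-\Lambda/\ell$, which is not fixed by $o$.

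Hence $H$ contains an eigenvector $\phi$ for $O_\Lambda$ whose character $\chi$ satisfies $\chi(o)\neq1$. Extend $\chi$ to $O$. The map $\phi\otimes1:\LL_0\otimes X_\Lambda\to X_\Lambda\otimes\chi^{-1}$ is $G_\Lambda$-equivariant. Inducing it to $G$ gives $X\to X\otimes\chi^{-1}$. So $\chi\in\Xi$.
\end{proof}

\section{Description of the category of modules for $\TT$}\label{s7}

Consider the category of quasi-finite modules in $\OO_c$, or that of integrable modules in $\OO_c$. Two irreducible modules are \emph{linked} if they are subquotients of one indecomposable module of the category. The \emph{blocks} are the classes of the equivalence relation generated by this. By Theorem \ref{equiv} we may work in $\JJ_c$.

We need integrable quotients of $\bM=\bM(E,W,b)$ when $E$ is dominant. Let $\cC=\LL\oplus\cZ$ and $\bM'=U(\cC)(E\otimes W)$. By the PBW theorem, $\bM'$ is the $\cC$-module induced from the $\cC^{\geq0}$-module $E\otimes W$, and $\bM$ is induced from the $(\cC+\fb)$-module $\bM'$.

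Choose any $C_0$ for which $X(E)$ satisfies \eqref{par}. Let $\bR$ be the $\cC$-submodule of $\bM'$ generated by the components which violate \eqref{par}. Elements of $\fb\cap\VV$ preserve $\lambda$ and do not lower the height, so $\bR$ is stable under $\fb$. Also $\bR$ misses $E\otimes W$, because $X(E)\otimes W$ is a quotient of the $\cC$-module $\bM'/\bR$. Put
\begin{equation}\label{weyl}
\bQ=U(\PP\oplus\fa)\otimes_{U(\cC+\fb)}(\bM'/\bR).
\end{equation}
This is a non-zero quotient of $\bM$, graded by order, and it satisfies \eqref{par}. By Lemma \ref{int} all the $\bQ_{(j)}$ are integrable.

\begin{lmma}\label{shift}
In either category, the block of $\bL(E[k\gamma],W,b)$ does not depend on $k\in\ZZ$ or on $W$.
\end{lmma}

\begin{proof}
Take $\bQ=\bM$ in the quasi-finite case, and take \eqref{weyl} in the integrable case. We have $\bR\subseteq\cC^{<0}\bM'$, and $\cC^{<0}$ is an ideal of $\PP^{<0}\oplus\PP^0_{-1}$. So the kernel of $\bM\to\bQ$ lies in $\cC^{<0}\bM$. Hence $\bQ/\fu\bQ$ maps onto the $\PP^0_0$-module
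\[
\bM/(\fu+\cC^{<0})\bM\cong S(\VV^{<0}_{>0})\otimes E\otimes W.
\]
For $f\in\CC[y]$ homogeneous of degree $j\geq1$, the field $z^{-1}f\,(\partial_0+\frac m{n+j}\sum y_i\partial_i)$ lies in $\VV^{<0}_j$. By Lemma \ref{link}, $\bL(E,W,b)$ is therefore linked to $\bL(E[-\gamma],W',b)$ for every constituent $W'$ of $S^j(\CC^n)\otimes W$.

Label irreducible $\fsl_n$-modules by partitions with at most $n$ rows. Let $\nu^+$ be obtained from $\nu$ by adding a box, and let $\nu'$ be obtained from $\nu^+$ by adding a box to the first row. By Pieri's rule, $W_{\nu'}$ occurs in $S^2(\CC^n)\otimes W_\nu$ and in $\CC^n\otimes W_{\nu^+}$. So $\bL(E,W_\nu,b)$ and $\bL(E,W_{\nu^+},b)$ lie in one block. This proves independence of $W$, and independence of $k$ follows.
\end{proof}

We can now state the final result.

\begin{thm}\label{THM}
Let $\TT$ be a twisted toroidal EALA of nullity $n+1\geq3$.
\begin{enumerate}
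\item Every $\TT$-module of non-zero level with finite dimensional weight spaces is a direct sum of modules each of which, after a change of coordinates and tensoring with a one dimensional module, has the form $\Phi(M)$ with $c\in\CC^\times$ and $M\in\JJ_c$. The functor $\Phi:\JJ_c\to\OO_c$ is an equivalence. The module $\Phi(M)$ is integrable if and only if $M$ is a sum of standard $\hg$-modules.
\item The irreducible quasi-finite modules in $\OO_c$ are the $V(E,W,b)$. Two of them, $V(E,W,b)$ and $V(E',W',b')$, lie in the same block of the quasi-finite category if and only if $b=b'$ and $E,E'$ have the same type.
\item The irreducible integrable modules in $\OO_c$ are those with $E$ dominant. If $\ell\geq2$, two of them lie in the same block of the integrable category if and only if $b=b'$ and $E,E'$ have the same type. If $\ell=1$, they do so if and only if $b=b'$ and $E'\cong E[k\gamma]$ for some $k\in\ZZ$.
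\item In each of these two categories, every module is a direct sum of submodules each of which has all its irreducible subquotients in one block.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines Proposition \ref{red}, Theorem \ref{equiv} and Lemma \ref{int}. The irreducible modules are given by Proposition \ref{simple}. It remains to show that every module decomposes according to the stated invariants, and that irreducible modules with the same invariants lie in one block.

\emph{Decomposition.} Let $M$ be quasi-finite. By \eqref{free}, $\fa$ and $C$ act locally finitely on $M$, and they commute with $\PP\oplus\fa$. So $M$ is the sum of the generalized eigenspaces of $\fa$, and these are submodules. The group $C$ has a central subgroup of finite index. Hence non-isomorphic finite dimensional irreducible $C$-modules have no non-split extensions. So $M=\bigoplus M_\rho$, where all $C$-composition factors of $M_\rho$ are isomorphic to $\rho$. The sum of the $M_\rho$ over a $G$-orbit is stable under $G$, so it is a graded submodule. Thus $M$ decomposes according to $b$ and the type.

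Now let $M$ be integrable with $\ell=1$. As a $\hg$-module, $M=\bigoplus M_\xi$. Here $\xi$ runs through the classes $\{E[k\gamma]\mid k\in\ZZ\}$, and $M_\xi$ is a sum of modules $X(E)$ with $E\in\xi$. In the filtration $\cZ\subset\cC\subset\PP$, the successive quotients are sums of copies of $\LL_0$ and of trivial $\hg$-modules with degrees in $\ZZ\gamma$. By Proposition \ref{one}, the $\hg$-map $\PP\otimes M_\xi\to M_{\xi'}$ given by the action vanishes for $\xi\neq\xi'$. So the $M_\xi$ are submodules. By Proposition \ref{simple}, every simple subquotient $\bL(E,W,b)$ of $M_\xi$ has $E\in\xi$.

\emph{Linkage in the quasi-finite category.} Fix $b$. By Lemma \ref{shift} we may speak of the block of $E$. By the PBW theorem,
\[
\bM/\fu\bM\cong S\big(\PP^{<0}_{>0}/\cZ^{<0}_1\big)\otimes E\otimes W
\]
as $\PP^0_0$-modules. This has the summand $\LL^{<0}_1\otimes E\otimes W$, and $\LL_1=\LL_0\otimes\CC^n$. By Lemma \ref{link}, every simple constituent of $\LL^k_0\otimes E$ lies in the block of $E$ when $k<0$. By Lemma \ref{shift} the same holds for all $k$.

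The group $G/C$ is a reductive algebraic group, and $F=\bigoplus_{|k|\leq m}\LL_0^k$ is a faithful self-dual representation of it. So every irreducible representation of $G/C$ occurs in a tensor power of $F$. If $E'$ has the type of $E$, then $\Hom_C(E,E')$ is a non-zero $G/C$-module, and $E'$ is a quotient of $\Hom_C(E,E')\otimes E$. Hence $E'$ occurs in some $F^{\otimes l}\otimes E$, and so it lies in the block of $E$.

\emph{Linkage in the integrable category.} For $\ell=1$, Lemma \ref{shift} is all we need. For $\ell\geq2$, by Proposition \ref{two} it is enough to treat dominant $E,E'$ with a non-zero map $\phi:\LL_0\otimes X\to X'$, where $X=X(E)$ and $X'=X(E')$. Composing $\phi$ with multiplication by $z^k$ on $\LL_0$ replaces $E'$ by $E'[-k\gamma]$. So by Lemma \ref{shift} we may assume that $E'$ has smaller height than $E$.

Make $X\oplus X'$ a $\cC$-module as follows. The algebra $\hg$ acts as given. For $x\in\LL_0$, the element $xy_1$ maps $v\in X$ to $\phi(x\otimes v)$ and kills $X'$. The space $\cZ_{>0}$, and $\LL_0$ multiplied by any other non-constant monomial, act as zero. By our assumption on heights, $\cC^{\geq0}_{>0}$ kills $E$. So there is a surjective $\cC$-map $\bM'\to(X\oplus X')\otimes W$.

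Choose $C_0$ so that $X\oplus X'$ satisfies \eqref{par}. Then this map kills $\bR$. Hence $X'$ occurs in the $\hg$-module $\bQ$ of \eqref{weyl}. It therefore occurs in some $\Omega_j$, and so in a simple $\fA$-subquotient of $\Omega_j$. By Lemma \ref{link} and Proposition \ref{simple}, the indecomposable integrable module $\bQ_{(j)}$ has a subquotient $\bL(E'[k\gamma],W',b)$ for some $k$ and $W'$. Lemma \ref{shift} completes the proof.
\end{proof}

\begin{rmk}
Suppose that all the $\sigma_i$ are trivial. Then $\Delta=\ZZ$, $\ell=c$, and $X(E)=L(\Lambda)$ with $\Lambda(d_0)\in\ZZ$. The group $C$ is the joint kernel of the roots in $T$, so the type of $E$ is the coset $\Lambda+Q$. This gives the statement in the introduction. Level one is a real exception: for $\fg$ of type $G_2$ and fixed $b$, the integrable modules of level one lie in one quasi-finite block but form two integrable blocks.
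\end{rmk}

\begin{rmk}
One cannot expect to replace Theorem \ref{equiv} by a list of indecomposable modules. Let $U$ be a finite dimensional space on which $a_1,\dots,a_n$ act as commuting nilpotent operators and $a_0$ acts as zero. The functor $U\mapsto\Phi(\bL(E,W,b)\otimes U)$ is exact and fully faithful. So every block contains the classification problem for pairs of commuting nilpotent matrices, which is wild.
\end{rmk}

\begin{rmk}
The assumption $n\geq2$ is needed: in nullity two, Proposition \ref{assoc} fails for the modules of \cite{CLT} built from several evaluation points. We have not determined the blocks of the whole category $\OO_c$, which also contains modules that are not quasi-finite, although Theorem \ref{equiv} applies to them. Our method does not apply at level zero.
\end{rmk}

\end{document}
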